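\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmrk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem*{thmx}{Theorem}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\tr}{\triangleright}
\newcommand{\oa}{\otimes_{\rm alg}}
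\newcommand{\QISO}{\mathrm{QISO}^{+}}
\newcommand{\tQISO}{\widetilde{\mathrm{QISO}}{}^{+}}

\title{A Short Proof that Quantum Isometry Groups Commute\\ with Deformation by Dual Unitary 2-Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goswami and Joardar showed that deforming a spectral triple by a dual unitary 2-cocycle twists its quantum group of volume and orientation preserving isometries by the same cocycle. We give a short proof, with no additional hypothesis. It rests on an elementary lemma on Fourier series and on conjugation by a single unitary. It uses neither modular theory nor a second deformation of the triple. We also correct a formula entering the definition of the deformed volume.
\end{abstract}

\section{Introduction}

Since the work of Wang \cite{wang}, the quantum symmetry group of a structure has been defined as the universal compact quantum group preserving it. For spectral triples this leads to the quantum isometry groups of Goswami \cite{Gos} and Bhowmick--Goswami \cite{BG}. A universal object is seldom easy to compute, so it is useful to know how it behaves under the constructions that produce examples.

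Deformation is the main such construction. Rieffel deformations were treated in \cite{BGex,BG}, and dual unitary 2-cocycles by Goswami and Joardar \cite{GJ}; see also \cite[Chapter~7]{book}. Let $(\cA^\infty,\cH,\cD)$ be a spectral triple of compact type and $R$ a positive invertible operator commuting with $\cD$. Let $\sigma$ be a dual unitary 2-cocycle on a compact quantum group that acts by orientation preserving isometries and preserves the $R$-twisted volume. These data give a deformed triple $\cD_\sigma$ and an operator $R^\sigma$. Our aim is to reprove \cite[Theorem~4.16]{GJ}, which is Theorem~\ref{main} below.

\begin{thmx}
$\tQISO_{R^\sigma}(\cD_\sigma)\cong\tQISO_R(\cD)^\sigma$ and $\QISO_{R^\sigma}(\cD_\sigma)\cong\QISO_R(\cD)^\sigma$.
\end{thmx}

One formula used in \cite{GJ} to define $R^\sigma$ has to be corrected. Remark~\ref{correction} shows that the statement fails if that formula is taken literally.

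The proof in \cite{GJ} has three substantial parts. Density of the spectral subalgebra is obtained from Vaes' implementation theorem \cite{vaes} and Takesaki's theorem on conditional expectations. The volume is handled by classifying the possible operators $R$ and computing the modular operator of the twisted Haar state. Finally, the triple is deformed a second time, and the spectral subalgebras for two different quantum groups are compared. De Sadeleer \cite{DS} extended the theorem to monoidal equivalences. He works with bi-Galois objects and algebraic actions, and takes the existence of a suitable dense subalgebra from \cite{GJ}.

We replace these three parts by the following observations. Here $\cM=(\cA^\infty)''$, and $\rho$ is the deformation map on operators.
\begin{enumerate}\itemsep0pt
\item The Fourier series of a bounded operator converges on every eigenvector of $\cD$. So invariance of a von Neumann algebra can be tested on any generating set, using only finitely supported functionals $f$ (Proposition~\ref{test}).
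\item Preservation of volume is the equation $\kappa^2(U)=RUR^{-1}$, and twisting only conjugates $\kappa^2$ (Lemmas~\ref{volume} and~\ref{twistvol}).
\item Conjugation by one unitary shows that $\rho(a)\in\cM^\sigma$ \emph{if and only if} $a\in\cM$ (Proposition~\ref{member}).
\end{enumerate}
Both directions of the theorem then come from one line,
\[
f\tr a\in\cM\iff\rho(f\tr a)\in\cM^\sigma\iff f\tr_\sigma\rho(a)\in\cM^\sigma .
\]

Let us say what is borrowed. The map $\rho$ and its equivariance come from \cite{GJ}. Playing two universal properties against each other is common to \cite{GJ,DS} and to the algebraic analogues \cite{BBC,Manin}. The last step of Lemma~\ref{fourier} imitates the classical proof of the commutation theorem for group von Neumann algebras. The unitary in Lemma~\ref{unitary} is the usual one attached to the Galois object of a cocycle \cite{BDV,NT}, and it gives a spatial form of the cotensor product of \cite{DV}. The results we quote without proof are the basic theory of compact quantum groups and their twists, the existence of $\tQISO_R$, and Proposition~\ref{sub}. The last one serves only to identify the $C^*$-norm in the second isomorphism.

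We end with some notation. CQG stands for compact quantum group, and $\oa$ is the algebraic tensor product. Inner products are linear in the second variable. We use Sweedler's notation for coproducts and right comodules. Linear maps are applied to matrices entry by entry.

\section{Compact quantum groups}

\subsection{Representations and the dual}

We refer to \cite{wor,NTbook} for the following facts. A CQG $\cS$ contains a canonical dense Hopf $*$-algebra $\cS_0$, with counit $\epsilon$ and bijective antipode $\kappa$. It is the direct sum of the coefficient spaces of the irreducible representations, and the Haar state $h$ is faithful on it. A finite-dimensional unitary representation $u$ satisfies $\kappa(u)=u^*$. The enveloping $C^*$-algebra $\cS^u$ of $\cS_0$ is a CQG with the same Hopf $*$-algebra, and $\cS$ is called \emph{universal} if $\cS=\cS^u$. A morphism $\cS\to\cQ$ restricts to a Hopf $*$-algebra map $\cS_0\to\cQ_0$. If $\cS$ is universal, every such map extends to a morphism.

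The linear functionals on $\cS_0$ form a $*$-algebra with $(fg)(s)=f(s_{(1)})g(s_{(2)})$ and $f^*(s)=\overline{f(\kappa(s)^*)}$. For a finite-dimensional unitary representation $u$, the map $\Pi_u(f)=(\id\otimes f)u$ is a $*$-homomorphism. For a direct sum of such representations we define $\Pi$ summand by summand.

Let $\hat\cS_0$ be the set of functionals that vanish on all but finitely many coefficient spaces. They extend to bounded functionals on $\cS$. For a finite set $F$ of irreducibles closed under conjugation, let $e_F\in\hat\cS_0$ equal $\epsilon$ on the coefficient spaces from $F$, and $0$ on the others. Then $e_F=e_F^*=e_F^2$ and $e_F(s^*)=\overline{e_F(s)}$.

\begin{ppsn}[{\cite[Theorem~3.1]{chi}; see \cite[Section~2]{FT}}]\label{sub}
If $\cS$ is a universal CQG, then the closure in $\cS$ of a Hopf $*$-subalgebra of $\cS_0$ is the enveloping $C^*$-algebra of that subalgebra.
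\end{ppsn}

\subsection{Action on operators by conjugation}

Fix a self-adjoint operator $\cD$ on $\cH$ with compact resolvent. Let $p_k$ be its eigenprojections, $\cH_k=p_k\cH$, and $\cN$ the linear span of the $\cH_k$. The \emph{blocks} of $x\in\cB(\cH)$ are the operators $p_kxp_l$. Let $\cE$ be the linear span of the finite-dimensional spaces $p_k\cB(\cH)p_l$.

A \emph{$\cD$-representation} $(\cS,U)$ is a CQG with a unitary representation on $\cH$ commuting with $\cD$. Thus $U$ is a direct sum of unitary representations $U_k\in\cB(\cH_k)\otimes\cS_0$. A morphism $(\cS,U)\to(\cQ,V)$ is a CQG morphism $\theta\colon\cS\to\cQ$ with $(\id\otimes\theta)U=V$.

Put $\ad_U(x)=U(x\otimes1)U^*$. The maps $U(\xi)=\xi_{(0)}\otimes\xi_{(1)}$ and $\ad_U(x)=x_{(0)}\otimes x_{(1)}$ make $\cN$ and $\cE$ into $\cS_0$-comodules. For $x\in\cE$, the element $\ad_U(x)$ is characterized by
\begin{equation}\label{char}
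U(x\xi)=x_{(0)}\xi_{(0)}\otimes x_{(1)}\xi_{(1)}\qquad(\xi\in\cN).
\end{equation}
For $f\in\hat\cS_0$ and $x\in\cB(\cH)$ write
\[
f\tr x=(\id\otimes f)\ad_U(x).
\]
Both $\ad_U$ and $f\tr{}$ act block by block. Hence $f\tr x$ depends only on $\cS_0$ and the $U_k$, and identities between these maps can be checked on $\cE$.

Given $f\in\hat\cS_0$, there are finitely many $f_i\in\hat\cS_0$ and $s_i\in\cS_0$ with $(\id\otimes f)\Delta=\sum_if_i(\cdot)s_i$. Coassociativity gives
\begin{equation}\label{finite}
\ad_U(f\tr x)=\sum_i(f_i\tr x)\otimes s_i\qquad(x\in\cB(\cH)).
\end{equation}
Call $a\in\cB(\cH)$ \emph{$U$-algebraic} if $\ad_U(a)=\sum_ia_i\otimes s_i$ is a finite sum with $s_i\in\cS_0$. We always take the $s_i$ linearly independent. Then each $a_i$ lies in $\hat\cS_0\tr a$, we have $a=\sum_i\epsilon(s_i)a_i$, and $a=e_F\tr a$ for large $F$. The $U$-algebraic operators form a unital $*$-algebra, which contains every $f\tr x$ by \eqref{finite}.

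A von Neumann algebra $\cM\subset\cB(\cH)$ is \emph{invariant} if $(\id\otimes\phi)\ad_U(\cM)\subset\cM$ for all states $\phi$ of $\cS$. Its algebraic elements then form the \emph{spectral subalgebra} $\cM_0=\bigcup_Fe_F\tr\cM$, and $\ad_U(\cM_0)\subset\cM_0\oa\cS_0$.

\section{Quantum isometry groups}

Let $(\cA^\infty,\cH,\cD)$ be a spectral triple of compact type. That is, $\cA^\infty\subset\cB(\cH)$ is a unital $*$-algebra whose elements have bounded commutators with $\cD$. Put $\cM=(\cA^\infty)''$. Let $R=\bigoplus_kR_k$, with each $R_k$ positive and invertible on $\cH_k$, and put $\tau_R(x)=\Tr(Rx)$ for $x\in\cE$. A $\cD$-representation \emph{preserves $\tau_R$} if $(\tau_R\otimes\id)\ad_U(x)=\tau_R(x)1$ for all $x\in\cE$.

\begin{dfn}[\cite{BG}]
The category $\mathbf Q'_R(\cD)$ consists of the $\cD$-representations $(\cS,U)$ that preserve $\tau_R$ and satisfy $(\id\otimes\phi)\ad_U(\cA^\infty)\subset\cM$ for all states $\phi$ of $\cS$.
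\end{dfn}

By \cite[Theorem~2.14]{BG} this category has an initial object $(\tQISO_R(\cD),U)$. The quantum group $\QISO_R(\cD)$ is the $C^*$-subalgebra of $\tQISO_R(\cD)$ generated by the elements $(\langle\xi,\cdot\,\eta\rangle\otimes\id)\ad_U(a)$ with $a\in\cA^\infty$ and $\xi,\eta\in\cH$. By continuity it suffices to take $\xi,\eta\in\cN$.

\begin{lmma}\label{volume}
A $\cD$-representation $(\cS,U)$ preserves $\tau_R$ if and only if $\kappa^2(U_k)=R_kU_kR_k^{-1}$ for all $k$.
\end{lmma}

\begin{proof}
The off-diagonal blocks are subcomodules on which $\tau_R$ vanishes, so only the diagonal blocks matter. Write $u=U_k$ and $r=R_k$ as matrices in an orthonormal basis. For the matrix units we have $\ad_U(e_{jn})=\sum_{i,m}e_{im}\otimes u_{ij}\kappa(u_{nm})$ and $\tau_R(e_{im})=r_{mi}$. The condition is therefore $\sum_m(ru)_{mj}\kappa(u_{nm})=r_{nj}$. Applying the anti-automorphism $\kappa^{-1}$ turns it into $u\,r\,\kappa^{-1}(u)=r$, that is, $r\kappa^{-1}(u)=\kappa(u)r$. Applying $\kappa$ turns this into $ru=\kappa^2(u)r$.
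\end{proof}

The next lemma takes the place of modular theory.

\begin{lmma}\label{fourier}
Suppose that $(\cS,U)$ preserves $\tau_R$. Then every $x\in\cB(\cH)$ lies in the von Neumann algebra generated by its Fourier sums $x_F=e_F\tr x$.
\end{lmma}

\begin{proof}
Give $p_k\cB(\cH)p_l$ the inner product $\tau_R(y^*z)$, with norm $\|\cdot\|_R$. It is a unitary comodule, because
\[
\tau_R(y_{(0)}^*z_{(0)})\,y_{(1)}^*z_{(1)}=(\tau_R\otimes\id)\ad_U(y^*z)=\tau_R(y^*z)1 .
\]
So $e_F$ acts on it as an orthogonal projection, which is the identity for large $F$. Fix $l$ and consider
\[
\tau_R\big(p_l(x-x_F)^*(x-x_F)p_l\big)=\sum_k\|p_k(x-x_F)p_l\|_R^2 .
\]
The $k$th term vanishes for large $F$. It is at most $\|p_kxp_l\|_R^2$, and these bounds have the finite sum $\tau_R(p_lx^*xp_l)$. So the whole sum tends to $0$, and $x_F\xi\to x\xi$ for all $\xi\in\cN$. Since $(x_F)^*=(x^*)_F$, also $(x_F)^*\xi\to x^*\xi$.

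If $b\in\cB(\cH)$ commutes with every $x_F$, then for $\xi,\eta\in\cN$
\[
\langle\eta,bx\xi\rangle=\lim_F\langle\eta,bx_F\xi\rangle=\lim_F\langle(x_F)^*\eta,b\xi\rangle=\langle\eta,xb\xi\rangle .
\]
Thus $b$ commutes with $x$, and the bicommutant theorem applies.
\end{proof}

\begin{ppsn}\label{test}
Suppose that $(\cS,U)$ preserves $\tau_R$, and let $\cX$ be any set generating $\cM$ as a von Neumann algebra. The following are equivalent:
\begin{enumerate}\itemsep0pt
\item[(i)] $(\cS,U)$ is an object of $\mathbf Q'_R(\cD)$;
\item[(ii)] $\cM$ is invariant;
\item[(iii)] $f\tr x\in\cM$ for all $f\in\hat\cS_0$ and $x\in\cX$.
\end{enumerate}
In that case $\cM_0$ is weakly dense in $\cM$.
\end{ppsn}

\begin{proof}
Clearly (ii) implies (i) and (iii), and (i) implies (iii) for $\cX=\cA^\infty$. So it suffices to show that (iii), for any one $\cX$, implies (ii).

Represent $\cS$ faithfully on a Hilbert space. The operators $y$ for which $U(y\otimes1)U^*$ commutes with $\cM'\otimes1$ form a von Neumann algebra $\cP$. By \eqref{finite} and (iii), $\cP$ contains the Fourier sums of all $x\in\cX$. By Lemma~\ref{fourier} it contains $\cX$, hence $\cM$. So for $y\in\cM$ every slice $(\id\otimes\phi)\ad_U(y)$ commutes with $\cM'$, which is (ii). The last assertion is immediate from Lemma~\ref{fourier}.
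\end{proof}

\begin{crlre}\label{universal}
$\tQISO_R(\cD)$ is a universal CQG.
\end{crlre}

\begin{proof}
Let $(\cS,U)$ be the initial object. Preservation of $\tau_R$ and condition (iii) involve only $\cS_0$ and the $U_k$, so $\cS^u$ is also an object. The resulting morphism $\mu\colon\cS\to\cS^u$, followed by the canonical map $\cS^u\to\cS$, is the identity by uniqueness. Hence $\mu$ is the identity on $\cS_0$, and the two maps are mutually inverse.
\end{proof}

\section{Cocycle twisting}

From now on we fix an object $(\cQ,V)$ of $\mathbf Q'_R(\cD)$, for instance a quantum subgroup of $\tQISO_R(\cD)$. The symbol $\cM_0$ always denotes the spectral subalgebra for $V$.

\subsection{The twist of a compact quantum group}\label{twist}

Fix a normalized dual unitary 2-cocycle $\sigma$ on $\cQ$. This is a unitary in the $*$-algebra of functionals on $\cQ_0\oa\cQ_0$ such that $\sigma(a,1)=\sigma(1,a)=\epsilon(a)$ and
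\[
\sigma(b_{(1)},c_{(1)})\,\sigma(a,b_{(2)}c_{(2)})=\sigma(a_{(1)},b_{(1)})\,\sigma(a_{(2)}b_{(2)},c).
\]
The \emph{twist} $\cQ^\sigma$ is the universal CQG whose dual is $\hat\cQ$ with the same $*$-algebra structure and the coproduct $\sigma\hat\Delta(\cdot)\sigma^{-1}$; see \cite[Section~4]{BDV} or \cite[Chapter~3]{NTbook}. Thus $\cQ_0^\sigma$ is $\cQ_0$ as a coalgebra, and it has the same unitary representation matrices. Its product and antipode are \cite{doi,majid}
\begin{align}
a\cdot_\sigma b&=\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\sigma^{-1}(a_{(3)},b_{(3)}),\label{product}\\
\kappa_\sigma(a)&=W(a_{(1)})\,\kappa(a_{(2)})\,W^{-1}(a_{(3)}),\label{antipode}
\end{align}
where $W(a)=\sigma(a_{(1)},\kappa(a_{(2)}))$ and $W^{-1}(a)=\sigma^{-1}(\kappa(a_{(1)}),a_{(2)})$.

Inverting the cocycle identity has two consequences. First, $\sigma^{-1}$ is a cocycle on $\cQ^\sigma$, and by \eqref{product} twisting by it restores $\cQ_0$. Second, the product
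\[
a\bullet b=a_{(1)}b_{(1)}\,\sigma^{-1}(a_{(2)},b_{(2)})
\]
is associative. Indeed, $(a\bullet b)\bullet c$ and $a\bullet(b\bullet c)$ are obtained by convolving $abc$ on the right with the two sides of the inverted identity.

If $\theta\colon(\cS,U)\to(\cQ,V)$ is a morphism of $\cD$-representations, we say that $(\cS,U)$ lies \emph{over} $(\cQ,V)$. Then $\sigma\circ(\theta\otimes\theta)$ is a dual unitary 2-cocycle on $\cS$, again denoted by $\sigma$. The matrices $U_k$ define a $\cD$-representation $(\cS^\sigma,U_\sigma)$, and we write $f\tr_\sigma x$ for its action.

A morphism compatible with the maps to $\cQ$ remains multiplicative after twisting, by \eqref{product}. It remains $*$-preserving, since it sends unitary representations to unitary representations. Therefore:
\begin{quote}
$(*)$\quad Twisting by $\sigma$ is an isomorphism from the category of $\cD$-representations of universal CQGs over $(\cQ,V)$ onto the corresponding category over $(\cQ^\sigma,V_\sigma)$. Its inverse is twisting by $\sigma^{-1}$.
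\end{quote}

Put $v=W^{-1}\circ\kappa^{-1}$. Unitarity of $\sigma$ means that $\overline{\sigma(\kappa(a)^*,\kappa(b)^*)}=\sigma^{-1}(a,b)$. Since $\kappa(\kappa(a)^*)=a^*$, we get
\[
W^*(a)=\overline{\sigma(\kappa(a_{(2)})^*,a_{(1)}^*)}=\sigma^{-1}(a_{(2)},\kappa^{-1}(a_{(1)}))=v(a).
\]
So $v=W^*$. We define
\[
R^\sigma=\Pi_V(v)^*\,R\,\Pi_V(v),
\]
which is positive and invertible on each $\cH_k$.

\begin{lmma}\label{twistvol}
Let $(\cS,U)$ lie over $(\cQ,V)$. Then $(\cS,U)$ preserves $\tau_R$ if and only if $(\cS^\sigma,U_\sigma)$ preserves $\tau_{R^\sigma}$.
\end{lmma}

\begin{proof}
We work on one $\cH_k$ and omit the index. Applying \eqref{antipode} twice gives $\kappa_\sigma^2(a)=z(a_{(1)})\kappa^2(a_{(2)})z^{-1}(a_{(3)})$, where $z=W(W^{-1}\circ\kappa)=v^*(v\circ\kappa^2)$. For $\cS$ the same formula holds with $z\circ\theta$ in place of $z$. Hence
\[
\kappa_\sigma^2(U)=Z\kappa^2(U)Z^{-1},\qquad Z=\Pi_U(z\circ\theta)=\Pi_V(z).
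\]
Lemma~\ref{volume} for $V$ gives $\Pi_V(v\circ\kappa^2)=R\,\Pi_V(v)R^{-1}$, so $ZR=R^\sigma$. Thus $\kappa^2(U)=RUR^{-1}$ if and only if $\kappa^2_\sigma(U)=R^\sigma U(R^\sigma)^{-1}$. Now apply Lemma~\ref{volume} to $\cS$ and to $\cS^\sigma$.
\end{proof}

\subsection{Deformation of a von Neumann algebra}

For $q\in\cQ_0$ the operator $\Pi_V(\sigma^{-1}(q,\cdot))$ is bounded. Indeed, if $q$ is an entry of a unitary representation $u$, this operator is an entry of the unitary $(\Pi_u\otimes\Pi_V)(\sigma^{-1})$. For a $V$-algebraic operator $a$ with $\ad_V(a)=\sum_ia_i\otimes q_i$, put, as in \cite{GJ},
\begin{equation}\label{rho}
\rho(a)=\rho_\sigma(a)=\sum_ia_i\,\Pi_V(\sigma^{-1}(q_i,\cdot)).
\end{equation}
This map also acts block by block: $\rho(p_kap_l)=p_k\rho(a)p_l$. For $x\in\cE$ and $\xi\in\cN$ it reads $\rho(x)\xi=x_{(0)}\xi_{(0)}\sigma^{-1}(x_{(1)},\xi_{(1)})$. The last formula gives the same result when computed with any $(\cS,U)$ over $(\cQ,V)$.

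\begin{dfn}
$\cM^\sigma$ is the von Neumann algebra generated by $\rho(\cM_0)$.
\end{dfn}

\begin{lmma}\label{equiv}
Let $(\cS,U)$ lie over $(\cQ,V)$. Then $\ad_{U_\sigma}(\rho(x))=\rho(x_{(0)})\otimes x_{(1)}$ for $x\in\cE$. Consequently $f\tr_\sigma\rho(a)=\rho(f\tr a)$ for all $f\in\hat\cS_0$ and all $V$-algebraic $a$.
\end{lmma}

\begin{proof}
By \eqref{char}, and since $s\bullet t=\sigma^{-1}(s_{(1)},t_{(1)})\,s_{(2)}\cdot_\sigma t_{(2)}$, we have
\begin{equation}\label{basic}
U(\rho(x)\xi)=x_{(0)}\xi_{(0)}\otimes x_{(1)}\bullet\xi_{(1)}=\rho(x_{(0)})\xi_{(0)}\otimes x_{(1)}\cdot_\sigma\xi_{(1)} .
\end{equation}
Comparing with \eqref{char} for $U_\sigma$ gives the first assertion. The operator $f\tr a$ is $U$-algebraic, hence $V$-algebraic, so $\rho(f\tr a)$ is defined. The second assertion follows block by block.
\end{proof}

Let $L^2(h)$ be the GNS space of the Haar state of $\cQ$. The coproduct makes $\cQ_0\subset L^2(h)$ a unitary comodule, whose $*$-representation we denote by $\Pi_\Delta$. For $q\in\cQ_0$ put
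\[
L(q)=q_{(1)}\Pi_\Delta(\sigma^{-1}(q_{(2)},\cdot))\in\cB(L^2(h)),
\]
which is bounded for the same reason as \eqref{rho}. Then $L(q)r=q\bullet r$ for $r\in\cQ_0$. In particular $L(q)1=q$, so $L$ is injective.

\begin{lmma}\label{unitary}
There is a unitary $X$ on $\cH\otimes L^2(h)$ such that, whenever $\ad_V(a)=\sum_ia_i\otimes q_i$,
\[
X(\rho(a)\otimes1)X^*=\sum_ia_i\otimes L(q_i).
\]
\end{lmma}

\begin{proof}
Let $\cQ$ act on $L^2(h)$, and take the product of unitaries $X=V\cdot(\Pi_V\otimes\Pi_\Delta)(\sigma^{-1})$. Then $X(\xi\otimes r)=\xi_{(0)}\otimes\xi_{(1)}\bullet r$ for $\xi\in\cN$ and $r\in\cQ_0$. As $X$ commutes with each $p_k\otimes1$, it suffices to treat $a=x\in\cE$. By \eqref{basic} and associativity of $\bullet$,
\[
X(\rho(x)\xi\otimes r)=x_{(0)}\xi_{(0)}\otimes(x_{(1)}\bullet\xi_{(1)})\bullet r=(x_{(0)}\otimes L(x_{(1)}))\,X(\xi\otimes r).\qedhere
\]
\end{proof}

\begin{ppsn}\label{member}
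A $V$-algebraic operator $a$ lies in $\cM$ if and only if $\rho(a)\in\cM^\sigma$.
\end{ppsn}

\begin{proof}
One direction is the definition of $\cM^\sigma$. For the other, the operators $y$ such that $X(y\otimes1)X^*$ commutes with $\cM'\otimes1$ form a von Neumann algebra. By Lemma~\ref{unitary} it contains $\rho(\cM_0)$, hence $\cM^\sigma$. So if $\rho(a)\in\cM^\sigma$, then $\sum_i[a_i,b]\otimes L(q_i)=0$ for all $b\in\cM'$. The $L(q_i)$ are linearly independent. Hence all $a_i$ lie in $\cM$, and so does $a=\sum_i\epsilon(q_i)a_i$.
\end{proof}

\subsection{Deformation of a spectral triple}

We now check that the deformed triple exists and that its von Neumann algebra is $\cM^\sigma$. Call a weakly dense unital $*$-subalgebra $\cA_0\subset\cM$ \emph{admissible} if $\ad_V(\cA_0)\subset\cA_0\oa\cQ_0$ and $[\cD,a]$ is bounded for all $a\in\cA_0$. The algebras used in \cite{GJ} satisfy these conditions for the representation of $\tQISO_R(\cD)$, and therefore also for $V$.

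\begin{ppsn}\label{triple}
Admissible algebras exist. If $\cA_0$ is one, then $\cA_0^\sigma=\rho(\cA_0)$ is a weakly dense unital $*$-subalgebra of $\cM^\sigma$, and $(\cA_0^\sigma,\cH,\cD)$ is a spectral triple of compact type.
\end{ppsn}

\begin{proof}
The $*$-algebra generated by $\hat\cQ_0\tr\cA^\infty$ is admissible. This follows from Lemma~\ref{fourier}, from \eqref{finite}, and from the blockwise identity $[\cD,f\tr a]=f\tr[\cD,a]$.

By Lemma~\ref{equiv}, $\rho_\sigma$ maps $V$-algebraic operators to $V_\sigma$-algebraic ones, and for $x\in\cE$
\[
\rho_{\sigma^{-1}}(\rho_\sigma(x))\xi=x_{(0)}\xi_{(0)}\,\sigma^{-1}(x_{(1)},\xi_{(1)})\,\sigma(x_{(2)},\xi_{(2)})=x\xi .
\]
By symmetry, $\rho_\sigma$ is a bijection between these two classes of operators. Lemma~\ref{unitary} and injectivity of $L$ now give
\[
\rho(\cA_0)=\{y\ \text{$V_\sigma$-algebraic}:\ X(y\otimes1)X^*\in\cA_0\oa\cB(L^2(h))\},
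\]
and the right side is a unital $*$-algebra. Commutators are bounded because $[\cD,\rho(a)]=\sum_i[\cD,a_i]\,\Pi_V(\sigma^{-1}(q_i,\cdot))$.

For fixed $F$, the map $x\mapsto\rho(e_F\tr x)$ on $\cB(\cH)$ is bounded, by \eqref{finite} and \eqref{rho}. It acts block by block, so it is weakly continuous on bounded sets. It sends $\cA_0$ into $\rho(\cA_0)$. By Kaplansky's density theorem, $\rho(e_F\tr\cM)$ lies in the weak closure of $\rho(\cA_0)$. Since $\cM_0=\bigcup_Fe_F\tr\cM$, this closure is $\cM^\sigma$.
\end{proof}

We write $\cD_\sigma$ for the triple $(\cA_0^\sigma,\cH,\cD)$. By Proposition~\ref{test}, the category $\mathbf Q'_{R^\sigma}(\cD_\sigma)$ does not depend on the choice of $\cA_0$.

\subsection{The quantum isometry group of the deformed triple}

\begin{ppsn}\label{iff}
Let $(\cS,U)$ be a $\cD$-representation over $(\cQ,V)$. Then $(\cS,U)$ is an object of $\mathbf Q'_R(\cD)$ if and only if $(\cS^\sigma,U_\sigma)$ is an object of $\mathbf Q'_{R^\sigma}(\cD_\sigma)$.
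\end{ppsn}

\begin{proof}
The two volume conditions are equivalent by Lemma~\ref{twistvol}, so assume that both hold. Let $a\in\cM_0$ and $f\in\hat\cS_0$. Proposition~\ref{member} and Lemma~\ref{equiv} give
\[
f\tr a\in\cM\iff\rho(f\tr a)\in\cM^\sigma\iff f\tr_\sigma\rho(a)\in\cM^\sigma .
\]
Now $\cM_0$ generates $\cM$, $\rho(\cM_0)$ generates $\cM^\sigma$, and the set $\hat\cS_0$ is the same for $\cS$ and $\cS^\sigma$. So the two ends of this chain are condition (iii) of Proposition~\ref{test} for the two categories.
\end{proof}

\begin{thm}\label{main}
$\tQISO_{R^\sigma}(\cD_\sigma)\cong\tQISO_R(\cD)^\sigma$, compatibly with the representations on $\cH$. This isomorphism restricts to an isomorphism $\QISO_{R^\sigma}(\cD_\sigma)\cong\QISO_R(\cD)^\sigma$.
\end{thm}

\begin{proof}
By Proposition~\ref{iff}, $(\cQ^\sigma,V_\sigma)$ is an object of $\mathbf Q'_{R^\sigma}(\cD_\sigma)$. By the same proposition, the isomorphism of categories $(*)$ matches the objects of $\mathbf Q'_R(\cD)$ over $(\cQ,V)$ with the objects of $\mathbf Q'_{R^\sigma}(\cD_\sigma)$ over $(\cQ^\sigma,V_\sigma)$.

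An initial object, with its unique morphism to a given object, is also initial among the objects over that one. By Corollary~\ref{universal}, the two initial objects are universal CQGs, so $(*)$ applies to them. Hence twisting carries $\cS=\tQISO_R(\cD)$ to $\tQISO_{R^\sigma}(\cD_\sigma)$, up to a unique isomorphism. This proves the first assertion.

For the second, note that $p_k\cM p_l$ is finite-dimensional, so it equals $p_k\cA p_l$ for every weakly dense subspace $\cA\subset\cM$. Thus $\QISO_R(\cD)$ is generated by the span $\cC\subset\cS_0$ of the coefficients of the comodules $p_k\cM p_l$. By Proposition~\ref{triple},
\[
p_k\cM^\sigma p_l=p_k\rho(\cA_0)p_l=\rho(p_k\cM p_l),
\]
and by Lemma~\ref{equiv} the injective map $\rho$ is a comodule map. So $\QISO_{R^\sigma}(\cD_\sigma)$ is generated in $\cS^\sigma$ by the same space $\cC$.

The space $\cC$ is a subcoalgebra containing $1$. It is self-adjoint for both involutions, because $\cM$ and $\cM^\sigma$ are self-adjoint. It is therefore stable under both antipodes, and it generates Hopf $*$-subalgebras $B\subset\cS_0$ and $B'\subset\cS_0^\sigma$. By \eqref{product} and its inverse, a subcoalgebra is closed under one of the two products if and only if it is closed under the other. Hence $B'=B^\sigma$, the twist of $B$ by the restriction of $\sigma$. By Proposition~\ref{sub}, the closure of $B'$ in $\cS^\sigma$ is its enveloping $C^*$-algebra. By definition, that is $\QISO_R(\cD)^\sigma$.
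\end{proof}

\begin{rmrk}\label{correction}
We compare our formulas with those of \cite{GJ}. The product \eqref{product} is the one used in the proofs there, although display (4.1) of \cite{GJ} interchanges $\sigma$ and $\sigma^{-1}$.

The operator $R^\sigma$ is defined in \cite{GJ} as $\Pi_V(v)^*R\,\Pi_V(v)$, where $v$ is the functional that implements the twisted involution. Our $v$ has this property. Indeed, the unitary representations are unchanged by twisting, so
\[
a^{*_\sigma}=\kappa(\kappa_\sigma^{-1}(a))^*=\big(v^{-1}(a_{(1)})\,a_{(2)}\,v(a_{(3)})\big)^* .
\]
However, formula (4.2) of \cite{GJ} gives instead the functional $W^{-1}(W\circ\kappa^{-1})=(W^*W)^{-1}$. For $\cQ=C(\mathbb T^n)$ both choices give $R^\sigma=R$. In general the theorem is false for the printed one, as the following example shows.

Take $\cH=\mathbb C^2$, $\cD=0$, $\cA^\infty=M_2(\mathbb C)$ and $R=\operatorname{diag}(q^{-1},q)$ with $0<q<1$. Let $V$ be the fundamental representation of $\cQ=C(SU_q(2))$. Choose a unitary functional $g$ with $g(1)=1$ and $\Pi_V(g)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $\sigma=(g\otimes g)\hat\Delta(g^{-1})$. Then $W=g\,(g\circ\kappa)$. From $\kappa(V_{12})=-q^{-1}V_{12}$ and $\kappa(V_{21})=-qV_{21}$ we get $\Pi_V(W)=-R^{-1}$. So $R^\sigma=R^{-1}$, whereas the printed formula gives $R^5$. Here $\cM^\sigma=M_2(\mathbb C)$, and the corresponding initial objects are the free unitary quantum groups $A_u(R^{-1})$ and $A_u(R^5)$. The first is the twist of $\tQISO_R(\cD)$ by Theorem~\ref{main}, and the two are not isomorphic by Wang's classification \cite{wang2}.
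\end{rmrk}

\end{document}
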